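\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthma}{Main Theorem A}
\newtheorem*{mainthmb}{Main Theorem B}
\newtheorem*{mainthmc}{Main Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\bR}{\mathbf R}
\newcommand{\h}{\mathbf h}
\newcommand{\DD}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Spec}{Spec}
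\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{The dualizing complex of $F$-pure and log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local ring that is $F$-pure in characteristic $p>0$ or log canonical over $\C$, and let $Z$ be its minimal center. We prove that every truncation $\tau_{>-j}\omega_R^\bullet$ supported on $Z$ is a direct sum of shifts of maximal Cohen--Macaulay $\cO_Z$-modules. The center may be singular and of any dimension. In characteristic zero this comes from a decomposition theorem for log Calabi--Yau fibrations. We also show that the Frobenius closure of zero in local cohomology cannot in general be factored out in the derived category, even for normal domains. These results answer the two questions posed by Bhatt, Ma and Schwede.
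\end{abstract}

\maketitle

\section{Introduction}

This paper concerns dualizing complexes of singularities whose non-Cohen--Macaulay locus has positive dimension. We say that a complex \emph{splits} if it is isomorphic in the derived category to the direct sum of its shifted cohomology modules. For a reduced equidimensional local ring $R$ of dimension $d$, define $C_R$ by the triangle
\[
\tau(\omega_R)[d]\to\omega_R^\bullet\to C_R\xrightarrow{+1}
\qquad\text{or}\qquad
\pi_*\omega_{\widetilde X}[d]\to\omega_R^\bullet\to C_R\xrightarrow{+1}.
\]
The first is used in characteristic $p>0$, where $\tau(\omega_R)$ is the parameter test module. The second is used in characteristic zero, where $\pi\colon\widetilde X\to\Spec R$ is a resolution.

\begin{mainthma}[Theorems \ref{thm.Fpure} and \ref{thm.lc}]
Let $R$ be a local ring and $P$ a prime ideal, of one of the following two kinds.
\begin{enumerate}
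\item $R$ is $F$-finite, $F$-pure and equidimensional, and $V(P)$ is its minimal $F$-pure center.
\item $R=\cO_{X,x}$ for a log canonical pair $(X,\Delta)$ over $\C$, and $V(P)$ is the minimal log canonical center through $x$.
\end{enumerate}
Let $K$ be either $\tau_{>-j}\omega_R^\bullet$ for some $j$, or $C_R$. If $K$ is supported on $V(P)$, then
\[
K\simeq\bigoplus_i \h^{-i}(K)[i],
\]
and every nonzero $\h^{-i}(K)$ is a maximal Cohen--Macaulay $R/P$-module. In particular, if there is a unique $F$-pure or log canonical center, then $\tau_{>-d}\omega_R^\bullet$ and $C_R$ split.
\end{mainthma}

When $P$ is the maximal ideal, this is due to Bhatt, Ma and Schwede \cite{BMS}, who proved it for all $F$-injective and Du Bois singularities, extending results of Ishida \cite{Ish} and Ma \cite{Ma15}. That work and its later developments \cite{MQ,GMMQS} deal with cohomology of finite length. In \cite[Question 5.3]{BMS} it is asked whether $\tau_{>-d}\omega_R^\bullet$ splits without such a hypothesis if $R$ is $F$-injective, $F$-pure, Du Bois or log canonical, or has a unique center. Theorem A gives a positive answer for a unique center. For the other four conditions the answer is negative (Example \ref{ex.product}). Theorem A also extends the Buchsbaum property: if $V(P)$ is regular and contains the non-Cohen--Macaulay locus, then \emph{every} slice transversal to $V(P)$ is Buchsbaum (Corollary \ref{cor.slices}).

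In characteristic zero we prove more. The next statement has no hypothesis on supports, so with $f$ the identity it applies to every log canonical singularity. By a \emph{stratum} of a log canonical pair $(Y,\Delta)$ we mean a log canonical center or $Y$ itself.

\begin{mainthmb}[Theorem \ref{thm.fibration}]
Let $f\colon Y\to X$ be a projective morphism of complex varieties with $X$ affine, and let $(Y,\Delta)$ be log canonical with $K_Y+\Delta\sim_\Q0$. Let $V$ be a union of strata, and let $Z\subseteq X$ be minimal among the images of strata. Then there is a triangle
\[
C'\to \bR f_*\omega_V^\bullet\to\bigoplus_i M_i[i]\xrightarrow{+1}
\]
in which each nonzero $M_i$ is a maximal Cohen--Macaulay $\cO_Z$-module and no cohomology sheaf of $C'$ has an associated point in $Z$. If every stratum dominates $X$, then $\bR f_*\omega_V^\bullet$ and $\bR f_*\cO_V$ are direct sums of shifts of maximal Cohen--Macaulay $\cO_X$-modules.
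\end{mainthmb}

For klt pairs this follows from Koll\'ar's theorems on higher direct images of dualizing sheaves \cite{Kol86}. Koll\'ar's splitting depends on purity in Hodge theory, and it fails for simple normal crossing varieties, even locally on the base and even when all strata are dominant (Example \ref{ex.snc}). Earlier results of Alexeev--Hacon \cite{AH} and Kov\'acs \cite{Kov} relate the depth and the failure of rationality of a log canonical singularity to its centers; they do not address splitting.

The proof in characteristic $p$ is short. It adapts the argument that strongly $F$-regular rings are Cohen--Macaulay \cite{HH}, using the splitting prime of Aberbach and Enescu \cite{AE}. It cannot be transferred to characteristic zero, since log canonical singularities are not known to have $F$-pure reductions. Instead we view the dualizing complex as the lowest Hodge piece of a complex of mixed Hodge modules. The main new point is a lifting property (Theorem \ref{thm.lifting}): the lowest Hodge piece of a module coming from a klt Calabi--Yau fibration behaves like a projective module with respect to morphisms of Hodge-theoretic origin. A splitting theorem of Koll\'ar and Kov\'acs \cite{KK} is then used to show that only such modules occur along the minimal center.

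The second question in \cite[Question 5.4]{BMS} asks for a characteristic $p$ counterpart $B$ of the local cohomology of the Du Bois complex. It should receive a functorial map from $\bR\Gamma_\m(R)$ that is surjective on cohomology, with kernel the Frobenius closure of zero. This is impossible even without functoriality.

\begin{mainthmc}[Theorem \ref{thm.noDB}]
For every prime $p$ there is a six-dimensional normal local domain $(R,\m)$, essentially of finite type over $\overline{\mathbb F}_p$, for which no morphism $\bR\Gamma_\m(R)\to B$ in $D(R)$ induces isomorphisms $H^i_\m(R)/0^F_{H^i_\m(R)}\cong\h^i(B)$ for all $i$.
\end{mainthmc}

\section{Preliminaries}

Dualizing complexes of local rings are normalized. Varieties are quasi-projective, pairs have effective $\Q$-divisors as boundaries, and unions of strata carry the reduced structure.

\begin{lemma}\label{lem.retract}
A direct summand of a bounded complex that splits also splits.
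\end{lemma}
\begin{proof}
Let $K\to L\to K$ compose to the identity, and choose maps $\h^i(L)[-i]\to L$ inducing the identity on $\h^i$. The composites $\h^i(K)[-i]\to\h^i(L)[-i]\to L\to K$ sum to an isomorphism.
\end{proof}

\begin{definition}[Splitting prime, \cite{AE}]
Let $R$ be an $F$-finite $F$-pure local ring. Its \emph{splitting prime} $P$ is the prime ideal characterized by the following property: $c\notin P$ if and only if for some $e$, and then for all $e\gg0$, there is an $R$-linear map $\varphi\colon F^e_*R\to R$ with $\varphi(F^e_*c)=1$.
\end{definition}

The set $V(P)$ is the minimal $F$-pure center, and $R$ is strongly $F$-regular away from its proper $F$-pure centers \cite{Sch10}.

For a stratum $W$ of a log canonical pair, let $\partial W$ be the union of the strata strictly contained in $W$. We use the following facts; see \cite[Theorems 1.4, 1.7 and 3.1]{KK} and \cite[Chapter 4]{Kol13}.

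\begin{theorem}\label{thm.centers}
Let $(Y,\Delta)$ be a log canonical pair over $\C$.
\begin{enumerate}
\item An intersection of strata is a union of strata. Every union of strata is Du Bois, hence seminormal. For each stratum $W$, the variety $W\setminus\partial W$ is normal.
\item There is a projective crepant birational morphism $(Y_0,\Delta_0)\to(Y,\Delta)$ from a dlt pair. The strata of $Y$ are the images of the strata of $Y_0$. Each stratum $T_0$ of $Y_0$ is normal, and adjunction makes it a dlt pair whose strata are the strata of $Y_0$ contained in $T_0$.
\item Let $W$ be the image of $T_0$ and let $T_0\to W'\to W$ be the Stein factorization. Then the preimage of $\partial W$ in $W'$ is a union of images of strata of $T_0$.
\end{enumerate}
\end{theorem}

\subsection{Lowest Hodge pieces}
We use Saito's mixed Hodge modules \cite{Sai88,Sai90}, with right $D$-modules. Their cohomology objects are written $\cH^i$. For a complex variety $X$, put
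\[
\cS=\gr^F_0\DR\colon D^b\MHM(X)\to D^b_{\mathrm{coh}}(X).
\]
Let $\cA(X)$ be the category of mixed Hodge modules with $F_{-1}=0$. Let $D_\cA(X)\subseteq D^b\MHM(X)$ consist of the complexes with cohomology in $\cA(X)$. Write $\DD_X$ for the dual of the constant Hodge complex $\Q^H_X$. We need five standard properties.

\begin{enumerate}
\item[(H1)] Morphisms are strict for $F$. Hence $\cA(X)$ is closed under subquotients and extensions, and $M\in D_\cA(X)$ if and only if $\gr^F_l\DR(M)=0$ for all $l<0$. For such $M$ we have $\h^i\cS(M)=F_0\cH^i(M)$. Thus $\cS$ is $t$-exact on $D_\cA(X)$.
\item[(H2)] If $f$ is projective, then $f_*$ preserves $D_\cA$ and $\cS\circ f_*\cong\bR f_*\circ\cS$ \cite[2.3.7]{Sai88}. If $f$ is smooth, then $f^!$ preserves $D_\cA$.
\item[(H3)] $\DD_X\in D_\cA(X)$, and $\cS(\DD_X)$ is the Grothendieck dual of the Du Bois complex $\underline\Omega^0_X$, compatibly with projective morphisms \cite{Sai00}, \cite[2.4.3]{Sai88}. So $\cS(\DD_X)=\omega_X^\bullet$ when $X$ is Du Bois.
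\item[(H4)] Let $N\in\cA(X)$ be simple with support $W$. Then $\cS(N)$ is a torsion-free $\cO_W$-module. If $f$ is projective, then $f_*N$ is a sum of shifts of simple modules, and those with $\cS\ne0$ have support $f(W)$ \cite[Proposition 2.6]{Sai91}.
\item[(H5)] Let $j\colon U\to X$ be the complement of a Cartier divisor and let $N\in\cA(U)$ be simple. Then $j_!N$ and the simple extension $j_{!*}N$ lie in $\cA(X)$, and $j_!N\to j_{!*}N$ is an isomorphism on $F_0$. Indeed, after the graph embedding, both Hodge filtrations are generated by $V_{<0}\cap j_*F_\bullet N$ \cite[3.2.2, 3.2.3]{Sai88}, \cite[2.11]{Sai90}.
\end{enumerate}

A \emph{constituent} of $M\in D_\cA(X)$ is a simple subquotient of some $\cH^i(M)$. We call a simple module $N\in\cA(X)$ \emph{visible} if $\cS(N)\neq0$.

\begin{lemma}\label{lem.open}
Let $i\colon Z\to X$ be a closed subset with complement $j\colon U\to X$.
\begin{enumerate}
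\item $j_!$ maps $D_\cA(U)$ to $D_\cA(X)$. If $N\in\cA(U)$ is simple, then $\cS(j_!N)\to\cS(j_{!*}N)$ is an isomorphism. In particular $\cS\circ j_!$ is $t$-exact, and its cohomology sheaves have no associated point in $Z$.
\item If $M\in D_\cA(X)$, then $i^*M\in D_\cA(Z)$, and every visible constituent of $i^*M$ is a visible constituent of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b\colon X'\to X$ be the blow-up of $Z$ and let $j'\colon U\to X'$ be the inclusion. Then $j_!=b_*j'_!$ preserves $D_\cA$, and $\cS(j_!N)=\cS(b_*j'_{!*}N)$ by (H2) and (H5). The complex $b_*j'_{!*}N$ is the sum of $j_{!*}N$ and of terms supported on $Z$. The latter are invisible by (H4). This gives the isomorphism in (1), and the rest of (1) follows by d\'evissage and (H4).

For (2), d\'evissage reduces us to a simple module $M$. If it is supported on $Z$, then $i_*i^*M=M$. Otherwise $\cS(i^*M)=0$ by (1) and the triangle $j_!j^*M\to M\to i_*i^*M\xrightarrow{+1}$.
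\end{proof}

\section{$F$-pure singularities}

In this section $(R,\m)$ is an $F$-finite, $F$-pure, equidimensional local ring of dimension $d$ with splitting prime $P$, and $K$ is either $\tau_{>-j}\omega_R^\bullet$ or $C_R$.

\begin{lemma}\label{lem.factor}
For $c\notin P$ and all $e\gg0$, the identity of $K$ factors in $D(R)$ as
\[
K\to F^e_*K\xrightarrow{F^e_*c}F^e_*K\to K.
\]
\end{lemma}
\begin{proof}
Choose $\varphi\colon F^e_*R\to R$ with $\varphi(F^e_*c)=1$. Dualizing
\[
R\to F^e_*R\xrightarrow{F^e_*c}F^e_*R\xrightarrow{\varphi}R
\]
gives the factorization for $\omega_R^\bullet$, and hence for its truncations.

For $C_R$, we check that the three maps preserve the parameter test module. Dually, they must preserve $N=0^*_{H^d_\m(R)}$. This is clear for Frobenius and for multiplication by $c$. By \cite{Ma14}, Frobenius acts injectively on the quotient of $H^d_\m(R)$ by any Frobenius-stable submodule. Taking that submodule to be the $R$-span of $F^e(N)$ shows that this span equals $N$. Since $\varphi$ sends $rF^e(\eta)$ to $\varphi(F^e_*r)\eta$, it preserves $N$. The maps therefore pass to the cones. The induced endomorphism of $C_R$ is the identity, because $\Hom(\tau(\omega_R)[d+1],C_R)=0$.
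\end{proof}

\begin{theorem}\label{thm.Fpure}\
\begin{enumerate}
\item $K$ splits if and only if $K_P$ splits.
\item If $K$ is supported on $V(P)$, then $K$ splits, and each nonzero $\h^i(K)$ is a maximal Cohen--Macaulay $R/P$-module.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose that $K_P$ splits, and put $L=\bigoplus_i\h^i(K)[-i]$. Clearing denominators gives maps $K\to L\to K$ whose composite is $c\cdot\id_K$ for some $c\notin P$. By Lemma \ref{lem.factor}, $K$ is a direct summand of the split complex $F^e_*L$. So it splits by Lemma \ref{lem.retract}. The converse is clear.

(2) The complex $K_P$ has cohomology of finite length, so it is represented by a bounded complex of $R_P$-modules of finite length. For $e\gg0$, the terms of $F^e_*K_P$ are then vector spaces over the residue field of $R_P$. Thus $F^e_*K_P$ splits, and so does its summand $K_P$. By (1), $K$ splits.

Let $M=\h^i(K)$ and $s=\dim R/P$. For $e\gg0$, the ideal $P$ kills $F^e_*M$, and hence its summand $M$. If $l<s$, the module $\h^{-l}\bR\Hom(M,\omega_R^\bullet)$ has dimension at most $l$, so it is killed by some $c\notin P$. By local duality $c$ kills $H^l_\m(M)$. Applying $H^l_\m\circ\h^i$ to Lemma \ref{lem.factor} shows that the identity of $H^l_\m(M)$ is zero. Therefore $\depth M\geq s$.
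\end{proof}

\section{Log canonical singularities}

Throughout this section we work over $\C$.

\subsection{A lifting property}

\begin{definition}\label{def.CY}
Let $Z$ be a variety and let $N\in\cA(Z)$ be a visible simple module with support $Z$. We say that $N$ is \emph{of Calabi--Yau type} if there exist
\begin{itemize}
\item a projective morphism $f\colon T\to Z$, where $T$ is smooth of pure dimension $n$ and every component of $T$ dominates $Z$,
\item a form $\theta\in H^0(T,\omega_T)$, and
\item a morphism $q\colon f_*\DD_T\to N[a]$ in $D^b\MHM(Z)$,
\end{itemize}
such that the following composite has a right inverse:
\begin{equation}\label{eq.CY}
\bR f_*\cO_T[n]\xrightarrow{\ \theta\ }\bR f_*\omega_T[n]\xrightarrow{\cS(q)}\cS(N)[a].
\end{equation}
\end{definition}

\begin{theorem}\label{thm.lifting}
Let $Z$ be an affine variety and let $N\in\cA(Z)$ be of Calabi--Yau type.
\begin{enumerate}
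\item $\cS(N)$ is a maximal Cohen--Macaulay $\cO_Z$-module.
\item If $u\colon M\to N$ is a morphism in $D_\cA(Z)$ and $\cH^0(u)$ is surjective, then $\cS(u)$ has a right inverse.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The Grothendieck dual of $\cS(N)$ is a summand of a shift of $\bR f_*\omega_T$. Its cohomology sheaves are therefore torsion-free by (H4). Only the one in degree $-\dim Z$ is nonzero at the generic point, so the others vanish.

(2) The idea is to represent \eqref{eq.CY} by a cohomology class on $T$ and to lift that class. Choose a smooth dense open subset $j\colon U\to Z$ over which $f$ is smooth. Let $f_U\colon T_U\to U$ and $j_T\colon T_U\to T$ be the base changes. For $Q\in D_\cA(Z)$ put
\[
\Psi(Q)=j_{T!}\,j_T^*f^!Q=j_{T!}\,f_U^!(Q|_U).
\]
This lies in $D_\cA(T)$ by (H2) and Lemma \ref{lem.open}. The counits of adjunction give a natural map $f_*\Psi(Q)\to Q$. So a class $\gamma\in H^m(T,\cS\Psi(Q))=\Hom(\cO_T[-m],\cS\Psi(Q))$ determines a morphism
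\[
\langle\gamma\rangle\colon\bR f_*\cO_T[-m]\to\cS(f_*\Psi(Q))\to\cS(Q),
\]
and this construction is natural in $Q$.

First we find a class for \eqref{eq.CY}. By Lemma \ref{lem.open}, the map $\cS(j_{T!}j_T^*\DD_T)\to\cS(\DD_T)=\omega_T[n]$ is an isomorphism. Apply $\cS\circ j_{T!}j_T^*$ to the morphism $\DD_T\to f^!N[a]$ adjoint to $q$, and precompose with $\theta$. This gives a class $\gamma\in H^{a-n}(T,\cS\Psi(N))$. By adjunction, $\langle\gamma\rangle$ is the map \eqref{eq.CY} shifted by $-a$.

Next we show that the map
\begin{equation}\label{eq.surj}
H^m(T,\cS\Psi(M))\to H^m(T,\cS\Psi(N))
\end{equation}
is surjective for all $m$. We have $f_*\Psi(Q)=j_!f_{U*}f_U^!(Q|_U)$. Since $Z$ is affine and $\cS\circ j_!$ is $t$-exact,
\[
H^m(T,\cS\Psi(Q))=\Gamma\bigl(Z,\ \cS j_!\,\cH^m(f_{U*}f_U^!(Q|_U))\bigr).
\]
It is thus enough to see that $\cH^m(f_{U*}f_U^!(u|_U))$ is surjective. This can be checked on the underlying perverse sheaves, locally in the analytic topology of $U$. There $f_U$ is a trivial fiber bundle, say with fiber $F$, and the map is
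\[
\bigoplus_b\id_{H_b(F,\Q)}\otimes\,\cH^{m+b}(u|_U).
\]
Every $\cH^l(u)$ is surjective, so \eqref{eq.surj} is surjective.

Now lift $\gamma$ to $\widetilde\gamma\in H^{a-n}(T,\cS\Psi(M))$, and let $\sigma$ be a right inverse of $\langle\gamma\rangle$. Then $\cS(u)\circ\langle\widetilde\gamma\rangle\circ\sigma=\langle\gamma\rangle\circ\sigma=\id$.
\end{proof}

\begin{corollary}\label{cor.split}
Let $Z$ be an affine variety and let $M\in D_\cA(Z)$. Suppose that every visible constituent of $M$ has support $Z$ and is of Calabi--Yau type. Then
\[
\cS(M)\simeq\bigoplus_i\bigoplus_N\cS(N)[-i],
\]
where $N$ runs through the composition factors of $\cH^i(M)$, with multiplicity.
\end{corollary}
\begin{proof}
Choose a composition series $L_\bullet$ of $\cH^i(M)$, and let $N=L_l/L_{l-1}$ be visible. Define $M'$ by the triangle
\[
M'\to\tau_{\le i}M\to(\cH^i(M)/L_l)[-i]\xrightarrow{+1}.
\]
The top cohomology of $M'$ is $L_l$, so there is a map $M'\to N[-i]$ that is surjective on $\cH^i$. Theorem \ref{thm.lifting} provides a section $\cS(N)[-i]\to\cS(M')$, which we compose with $\cS(M')\to\cS(M)$. Sum these maps over all $i$ and $l$. On $\h^i$, the sum respects the filtration $\cS(L_\bullet)$ and is an isomorphism on its graded pieces.
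\end{proof}

\subsection{The constituents along a minimal center}

\begin{proposition}\label{prop.const}
Let $f\colon(Y,\Delta)\to X$, $V$ and $Z$ be as in Main Theorem B. Every visible constituent of $f_*\DD_V$ whose support is contained in $Z$ has support $Z$ and is of Calabi--Yau type.
\end{proposition}
\begin{proof}
Let $(Y_0,\Delta_0)$ be as in Theorem \ref{thm.centers}. Choose a projective log resolution $\widetilde Y\to Y_0$ that is an isomorphism over the simple normal crossing locus \cite[Theorem 10.45]{Kol13}. By a stratum of $\widetilde Y$ we mean $\widetilde Y$ or a stratum of the strict transform of $\lfloor\Delta_0\rfloor$. Each such stratum $T$ is smooth and has a birational morphism $\mu\colon T\to T_0$ to a stratum of $Y_0$. Pulling back the adjunction formula on $T_0$ gives
\begin{equation}\label{eq.adj}
K_T+D+B\sim_\Q A.
\end{equation}
Here $D$ is the union of the smaller strata in $T$, the divisor $B$ is effective with $\lfloor B\rfloor=0$ and simple normal crossing support, and $A$ is effective, integral and $\mu$-exceptional, with no component in common with $D$. Write $g\colon T\to Y$ and $f_T\colon T\to X$ for the induced maps.

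Put $L=\cO_T(A-D-K_T)$, so that $L\sim_\Q B$. Let $h\colon T'\to T$ be a resolution of the associated normalized cyclic cover. By \cite[\S3]{EV}, $L^{-1}$ is an eigensheaf of $\bR h_*\cO_{T'}=h_*\cO_{T'}$, and $\omega_T\otimes L=\cO_T(A-D)$ is the dual eigensheaf of $\bR h_*\omega_{T'}=h_*\omega_{T'}$.

\smallskip\noindent
\emph{Step 1. Every visible constituent of $f_*\DD_V$ is a constituent of $f_{T*}\DD_T$ for some stratum $T$ of $\widetilde Y$.}

If $N$ is an invisible simple module on $Y$, then $\cS(f_*N)=0$. By the decomposition theorem, every constituent of $g_*\DD_T$ is a direct summand of it up to shift. So it suffices to show that every visible constituent of $\DD_V$ is a constituent of some $g_*\DD_T$.

By Theorem \ref{thm.centers}(1), $\DD_V$ is an iterated extension of the cones
\[
\DD_{W,\partial W}=\operatorname{Cone}(\DD_{\partial W}\to\DD_W),
\]
where $W$ runs through the strata in $V$. Since $W$ and $\partial W$ are Du Bois, $\cS(\DD_{W,\partial W})$ is the Grothendieck dual of the ideal $I\subseteq\cO_W$ of $\partial W$. Choose $T$ minimal with $g(T)=W$. Then $g(D)\subseteq\partial W$, so there is a morphism
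\[
v\colon g_*\DD_{T,D}\to\DD_{W,\partial W}
\]
for which $\cS(v)$ is dual to the pullback $I\to\bR g_*\cO_T(-D)$.

This pullback has a left inverse. We recall the argument, which is due to Koll\'ar and Kov\'acs \cite{KK}. The complex $\bR g_*\cO_T(A-D)$ is a summand of $\bR(gh)_*\omega_{T'}$, so it splits by \cite{Kol86} and Lemma \ref{lem.retract}. We obtain maps
\[
I\to\bR g_*\cO_T(-D)\to\bR g_*\cO_T(A-D)\to g_*\cO_T(A-D).
\]
Let $T\to W'\to W$ be the Stein factorization. As $A$ is $\mu$-exceptional, Theorem \ref{thm.centers}(3) identifies the last sheaf with the radical ideal of the preimage of $\partial W$ in $W'$. The normalized trace sends it to functions on the normalization of $W$ that vanish over $\partial W$. Such functions lie in $I$, because $W$ is seminormal and $W\setminus\partial W$ is normal. The resulting endomorphism of $I$ is the identity.

Thus $\cS(v)$ is surjective on cohomology. By (H1), every visible constituent of $\DD_{W,\partial W}$ is a constituent of $g_*\DD_{T,D}$. Finally, $\DD_{T,D}$ is an iterated extension of shifts of the $\DD_{T_1}$ for the strata $T_1\subseteq T$. This proves Step 1.

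\smallskip
By (H4), the visible constituents of $f_{T*}\DD_T$ have support $f_T(T)$. If this support is contained in $Z$, then it equals $Z$ by minimality. For the same reason every stratum contained in $T$ then maps onto $Z$. From now on we consider only such $T$, and we regard $f_T$ as a map to $Z$.

\smallskip\noindent
\emph{Step 2. If $T_1$ is a component of $D$, then every visible constituent of $f_{T*}\DD_T$ is a constituent of $f_{T_1*}\DD_{T_1}$.}

The cokernel of $\cH^i(f_{T_1*}\DD_{T_1})\to\cH^i(f_{T*}\DD_T)$ is semisimple, and its visible summands have support $Z$. So we need only show that its image under $\cS$ vanishes at a general point $z\in Z$. By Serre duality, this asks that the restriction maps $H^b(T_z,\cO)\to H^b(T_{1,z},\cO)$ be injective. By Hodge symmetry it suffices to prove that a nonzero holomorphic form on a connected component $F$ of $T_z$ has nonzero restriction to $F\cap T_1$.

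The intersection $F\cap T_1$ is nonempty, since $T_1$ dominates the Stein factorization of $T\to Z$. The image of $F$ in $T_0$ is a projective dlt pair with $\Q$-trivial log canonical divisor, and the components of $F\cap T_1$ are strict transforms of components of its reduced boundary. By \cite[Proposition 19]{KX}, every such component dominates the base of the maximal rationally connected fibration of $F$. All holomorphic forms on $F$ are pulled back from this base, so restriction is injective.

\smallskip\noindent
\emph{Step 3. If $D=0$, then every visible constituent $N$ of $f_{T*}\DD_T$ is of Calabi--Yau type.}

In this case $T_0$ carries a klt pair, so $\bR\mu_*\cO_T=\cO_{T_0}$. By \eqref{eq.adj} and relative Kawamata--Viehweg vanishing, $\bR\mu_*\cO_T(A)=\cO_{T_0}$ as well. By duality, the inclusion $L^{-1}=\omega_T(-A)\to\omega_T$ becomes an isomorphism after applying $\bR\mu_*$, and hence after applying $\bR f_{T*}$.

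Let $\theta\in H^0(T',\omega_{T'})$ be the canonical section of the eigensheaf $\omega_T\otimes L=\cO_T(A)$. Up to a nonzero constant, the composite
\[
L^{-1}\to h_*\cO_{T'}\xrightarrow{\ \theta\ }h_*\omega_{T'}\xrightarrow{\operatorname{Tr}}\omega_T
\]
is the inclusion above. Therefore $\bR(f_Th)_*\cO_{T'}\to\bR f_{T*}\omega_T$ has a right inverse. By the decomposition theorem, some shift $N[a]$ is a summand of $f_{T*}\DD_T$. Let $q$ be the composite $(f_Th)_*\DD_{T'}\to f_{T*}\DD_T\to N[a]$. Then $(T',\theta,q)$ satisfies Definition \ref{def.CY}.

\smallskip
Repeating Step 2 leads to a stratum with $D=0$, so the three steps prove the proposition.
\end{proof}

\subsection{The decomposition theorems}

\begin{theorem}\label{thm.fibration}
Main Theorem B holds.
\end{theorem}
\begin{proof}
Put $M=f_*\DD_V$. As $V$ is Du Bois, $\cS(M)=\bR f_*\omega_V^\bullet$. Let $i\colon Z\to X$ be the inclusion and $j$ the inclusion of its complement. Apply $\cS$ to the triangle
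\[
j_!j^*M\to M\to i_*i^*M\xrightarrow{+1}.
\]
By Lemma \ref{lem.open}(1), the cohomology of $C'=\cS(j_!j^*M)$ has no associated point in $Z$. By Lemma \ref{lem.open}(2) and Proposition \ref{prop.const}, Corollary \ref{cor.split} applies to $i^*M$. Its summands are maximal Cohen--Macaulay by Theorem \ref{thm.lifting}(1).

If every stratum dominates $X$, then $Z=X$ and $C'=0$. The assertion about $\bR f_*\cO_V$ follows by Grothendieck duality.
\end{proof}

The proof also identifies the modules. Each $M_i$ is a sum of direct summands of sheaves $R^bf_{T*}\omega_T$, where $T$ is a minimal stratum of $\widetilde Y$ over $Z$.

\begin{theorem}\label{thm.lc}
Let $(X,\Delta)$ be log canonical, let $R=\cO_{X,x}$, and let $Z$ be the minimal stratum through $x$. Let $K$ be $\tau_{>-j}\omega_R^\bullet$ or $C_R$. If $K$ is supported on $Z$, then it is a direct sum of shifts of maximal Cohen--Macaulay $\cO_{Z,x}$-modules.
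\end{theorem}
\begin{proof}
If $Z=X$, then $R$ has rational singularities and the statement is clear. So suppose $Z\ne X$. Shrink $X$ so that it is affine, $K_X+\Delta\sim_\Q0$, and $Z$ contains no smaller stratum. According to the choice of $K$, let $M$ be $\tau_{>-j}\DD_X$ or the cone of $\pi_*\DD_{\widetilde X}\to\DD_X$, where $\pi$ is a projective resolution. By (H1)--(H3) and Grauert--Riemenschneider vanishing, $K$ is the stalk of $\cS(M)$ at $x$. Shrinking again, we may assume that $\cS(M)$ is supported on $Z$.

All visible constituents of $M$ are then supported on $Z$. They are constituents of $\DD_X$, since the visible constituents of $\pi_*\DD_{\widetilde X}$ have support $X$. Lemma \ref{lem.open} gives $\cS(M)\simeq\cS(i_*i^*M)$, where $i\colon Z\to X$ is the inclusion. We conclude as in Theorem \ref{thm.fibration}, using Proposition \ref{prop.const} with $f=\id_X$ and $V=X$.
\end{proof}

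If there is a unique center, then $R$ is strongly $F$-regular or of klt type away from it. So $\tau_{>-d}\omega_R^\bullet$ and $C_R$ are supported on the center. This completes the proof of Main Theorem A. The following consequence holds in both characteristics.

\begin{corollary}\label{cor.slices}
Let $(R,\m)$ and $P$ be as in Main Theorem A, and suppose that $R$ is Cohen--Macaulay away from $V(P)$. Let $\underline x=x_1,\dots,x_s$ be part of a system of parameters of $R$ that is a system of parameters of $R/P$, and put $\overline R=R/(\underline x)$. Then $\underline x$ is a regular sequence, and
\[
\ell\bigl(H^i_\m(\overline R)\bigr)=e(\underline x;R/P)\cdot\ell\bigl(H^i_{PR_P}(R_P)\bigr)\qquad\text{for } i<d-s.
\]
If $\underline x$ generates the maximal ideal of $R/P$, then $\overline R$ is Buchsbaum.
\end{corollary}
\begin{proof}
Write $\tau_{>-d}\omega_R^\bullet\simeq\bigoplus_{i<d}M_i[i]$. If $M_i\neq0$, then $s=\dim M_i\le i$. Hence $\depth R\ge s$. Any prime other than $\m$ that contains $\underline x$ has height at least $s$ and lies in the Cohen--Macaulay locus. So $(\underline x)$ has grade $s$, and $\omega_{\overline R}^\bullet\simeq\omega_R^\bullet\otimes^{\mathbf L}_R\overline R[-s]$. Since $\underline x$ is regular on each nonzero $M_i$, we get
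\[
\tau_{>-(d-s)}\omega_{\overline R}^\bullet\simeq\bigoplus_{i<d}(M_i/\underline xM_i)[i-s].
\]
The rank of $M_{i+s}$ over $R/P$ is the length of $H^i_{PR_P}(R_P)$, which gives the formula. In the last case the right side is a complex of $R/\m$-vector spaces, and Schenzel's criterion \cite{Sch82} applies.
\end{proof}

\section{Counterexamples}

We first show that the support hypothesis in Theorem A and the Calabi--Yau hypothesis in Theorem B are needed.

\begin{example}\label{ex.product}
Let $X_1$ be the normal cone over an abelian surface over an algebraically closed field $k$. Take $k=\C$, or take the surface to be ordinary in characteristic $p$. Let $R$ be the local ring of $X_1\times X_1$ at the vertex. It is a six-dimensional normal domain, and it is log canonical, respectively $F$-pure. In particular it is Du Bois, respectively $F$-injective. We claim that $K=\tau_{>-6}\omega_R^\bullet$ does not split.

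The complex $\omega^\bullet_{X_1}$ has cohomology in degrees $-3$ and $-2$, and $\h^{-2}$ is the vector space $Q=k^2$ at the vertex. The map
\[
\omega_{X_1}^\bullet\boxtimes\omega_{X_1}^\bullet\to\omega_{X_1}^\bullet\boxtimes Q[2]
\]
factors through $K$ and is an isomorphism on $\h^{-4}$. Its target has cohomology only in degrees $-5$ and $-4$. If $K$ split, the target would therefore split too. Restricting scalars to the first factor, $\omega^\bullet_{X_1}$ would split at the vertex. This contradicts \cite[Corollary 5.2]{BMS}, as $X_1$ is not Cohen--Macaulay.
\end{example}

\begin{example}\label{ex.snc}
Let $Z$ be the cone over a smooth complex quartic surface $S$. Let $\pi\colon Z'\to Z$ be the blow-up of the vertex and $\rho\colon Z'\to S$ the projection. Let $\beta\in H^2(Z',\cO_{Z'})$ be the pullback of a generator of $H^2(S,\cO_S)$. Blow up the two disjoint sections $(\rho,0)$ and $(\mathrm{const},\infty)$ of $Z'\times S\times\mathbb P^1\to Z'$. We obtain a smooth morphism $g\colon Y\to Z'$, with exceptional divisor $D$.

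The complex $\bR g_*\cO_Y(-D)$ is the fiber of $\beta\colon\cO_{Z'}[-2]\to\cO_{Z'}$. So $\bR(\pi g)_*\omega_Y(D)$ is a shift of the cone of the induced map $\pi_*\omega_{Z'}\to\pi_*\omega_{Z'}[2]$. This map is nonzero at the vertex, because its dual sends $1$ to $\beta\in R^2\pi_*\cO_{Z'}$. Hence $\bR(\pi g)_*\omega_Y(D)$ does not split there. It is a summand of the direct image of the dualizing sheaf of $Y\cup_DY$, a simple normal crossing variety all of whose strata dominate $Z$.
\end{example}

We now prove Main Theorem C. The obstruction is a nontrivial extension between a piece of local cohomology on which Frobenius is injective and a piece one degree higher on which it is zero.

\begin{theorem}\label{thm.noDB}
Let $k$ be an algebraically closed field of characteristic $p>0$. There is a six-dimensional normal local domain $(R,\m)$, essentially of finite type over $k$, for which no morphism $\bR\Gamma_\m(R)\to B$ in $D(R)$ is surjective on every $H^i_\m(R)$ with kernel $0^F_{H^i_\m(R)}$.
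\end{theorem}
\begin{proof}
\emph{Step 1. A genus one fibration.} By the Godeaux--Serre construction \cite[Theorem 1.2]{ABM}, there are a smooth projective surface $S$ and an $\alpha_p$-torsor $\widetilde S\to S$ such that the image of $H^2(\alpha_p,k)\to H^2(S,\cO_S)$ contains a class $\beta\neq0$. Embed $\alpha_p$ in a supersingular elliptic curve $E$ and put
\[
\rho\colon V=(\widetilde S\times E)/\alpha_p\to S.
\]
This is an $E$-torsor, and $V$ is smooth and projective. The pullback of $\widetilde S$ to $V$ comes from an $\alpha_p$-torsor on the curve $E/\alpha_p$. Therefore $\rho^*\beta=0$. Also, Frobenius acts as zero on the line bundle $\mathcal N=R^1\rho_*\cO_V$, since it does so on each fiber.

Let $L$ be a sufficiently high power of an ample line bundle on $S$. By Serre duality and Serre vanishing, for all $a<0$ and $i<2$, the groups $H^i$ of the locally free sheaves $L^a$, $L^a\otimes\mathcal N$ and $L^a\otimes(F_*\cO_S/\cO_S)$ vanish. In particular Frobenius is injective on $H^2(S,L^a)$ for $a<0$.

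\smallskip\noindent
\emph{Step 2. A complex that does not split.} Let $A=\bigoplus_{a\ge0}H^0(S,L^a)$, with irrelevant ideal $\n$. Put $Y_0=\Spec_S\bigoplus_{a\geq0}L^a$ and $Y=Y_0\times_SV$. Both are projective over $A$. Define
\[
G_0=\bR\Gamma_\n\bR\Gamma(Y_0,\cO_{Y_0}),\qquad G=\bR\Gamma_\n\bR\Gamma(Y,\cO_Y).
\]
Computing local cohomology along the zero section gives $\h^i(G)=\bigoplus_{a<0}H^{i-1}(V,\rho^*L^a)$, and similarly for $G_0$. So the only cohomology modules of $G$ are
\[
\h^3(G)=\bigoplus_{a<0}H^2(S,L^a),\qquad \h^4(G)=\bigoplus_{a<0}H^2(S,L^a\otimes\mathcal N),
\]
and $G_0\to G$ identifies $G_0$ with $\h^3(G)[-3]$. Frobenius is injective on $\h^3(G)$ and zero on $\h^4(G)$.

If $G$ split in $D(A)$, then $G_0\to G$ would have a left inverse. After derived $\n$-adic completion, the map
\[
H^2(Y_0,\cO_{Y_0})\otimes_A\widehat A\to H^2(Y,\cO_Y)\otimes_A\widehat A
\]
would be injective. But $H^2(Y_0,\cO_{Y_0})$ has finite length and contains $\beta$, which maps to zero. So $G$ does not split.

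\smallskip\noindent
\emph{Step 3. The ring.} Let $E'$ be an ordinary elliptic curve and let $H$ be an ample line bundle on the smooth fivefold $Y\times E'$. Then
\[
R'=\bigoplus_{b\geq0}H^0(Y\times E',H^b)
\]
is a finitely generated normal domain of dimension six, with $R'_0=A$. Let $R$ be its localization at $\m=\n+R'_+$. In degree zero we have the triangle
\[
\bR\Gamma_{R'_+}(R')_0\to A\to\bR\Gamma(Y,\cO_Y)\oplus\bigl(\bR\Gamma(Y,\cO_Y)\otimes_kH^1(E',\cO_{E'})\bigr)[-1]\xrightarrow{+1}.
\]
The decomposition of the third term is induced by the origin of $E'$, so it is compatible with Frobenius, and $A$ maps to the first summand. Frobenius is bijective on the line $H^1(E',\cO_{E'})$. Applying $\bR\Gamma_\n$, we see that $G[-2]$ is a direct summand of $\bR\Gamma_\m(R)$ in $D(A)$, and that on cohomology the inclusion and projection commute with Frobenius.

Suppose that $B$ exists, and complete it to a triangle $N\to\bR\Gamma_\m(R)\to B\xrightarrow{+1}$. Then $\h^i(N)=0^F_{H^i_\m(R)}$. Consider the composite $u\colon N\to G[-2]$. It vanishes on $\h^5$, because Frobenius is injective on $\h^3(G)$. Since $G[-2]$ lies in degrees at least $5$, the restriction of $u$ to $\tau_{\le5}N$ is zero. So $u$ factors through $\tau_{\ge6}N=\h^6(N)[-6]$. As Frobenius kills $\h^4(G)$, the module $\h^6(N)$ contains the summand $\h^4(G)$ of $H^6_\m(R)$. We obtain a map $\h^4(G)[-6]\to G[-2]$ inducing the identity on $\h^6$. Thus $G$ splits, contradicting Step 2.
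\end{proof}

\section{Further questions}

Theorem \ref{thm.Fpure}(1) has no hypothesis on supports. Our proof in characteristic zero does not give its analogue, since a splitting at the generic point of the center need not come from Hodge theory.

\begin{question}
Let $(X,\Delta)$ be log canonical, and let $Z$ be the minimal center through $x$. If $\tau_{>-j}\omega_X^\bullet$ splits at the generic point of $Z$, does it split at $x$?
\end{question}

The complex $B$ of Main Theorem C exists for Cohen--Macaulay rings, and more generally when the residue field is perfect and the lower local cohomology has finite length \cite[Question 5.4]{BMS}.

\begin{question}
What is the smallest dimension of a normal domain for which $B$ does not exist? Does $B$ exist for the reductions of a fixed complex singularity modulo all sufficiently large primes?
\end{question}

\end{document}
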